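# Periods of invariant subvarieties and the Manin–Mumford conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Manin–Mumford conjecture for arbitrary subvarieties of abelian varieties. It combines two facts about a Frobenius element $\sigma$: (i) for some integer polynomial $G$ with $G(0)=\pm1$, the operator $G(\sigma)$ takes finitely many values on the torsion points in a suitable open part of the subvariety; (ii) on these points it has finite fibres, because the Frobenius morphism has zero derivative. We obtain (i) from an elementary observation on periods of loops (Thm. 2.1). The arithmetic setting is that of Roessler's proof, but we need no classification of invariant subvarieties, no cycle classes and no Riemann hypothesis over finite fields.

## §1. Introduction

The *Manin–Mumford conjecture* asserts that torsion points can be Zariski dense in an irreducible subvariety of an abelian variety, in characteristic zero, only if that subvariety is a *torsion coset*, that is, the sum of a torsion point and an abelian subvariety. Raynaud established it for curves [R1] and then in general [R2]. Later proofs have used Serre's results on Galois images (Hindry [Hi]), equidistribution (Ullmo [U], Zhang [Z]), and the model theory of difference fields (Hrushovski [Hr]). The proof of Pila and Zannier [PZ] combines the Pila–Wilkie counting theorem with Masser's bound for the degree of a torsion point.

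Pink and Roessler [PR] recast Hrushovski's method in classical algebraic geometry. Roessler [Ro], with contributions from Oesterlé and Pink, then freed it from a deep ramification theorem of Serre, and his is the simplest earlier proof known to us. Its geometric core is the theorem that a subvariety invariant under an isogeny, all of whose eigenvalues have modulus $>1$, is a union of torsion cosets. This is proved by dividing by stabilizers and computing with cycle classes in cohomology. Weil's Riemann hypothesis makes it applicable to unramified torsion points. A lemma of Boxall [B] and a second division by a stabilizer then give the general case.

Our aim is to show that the structure of the invariant subvariety need not be determined at all, and that no eigenvalues need be estimated. Let $X\subset A$ be defined over a number field. For $n\ge1$ consider the Zariski open subset

$$X_n:=X\setminus\bigcup_{t\in A[n],\ t\ne0}(X+t)$$

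of $X$. We show directly that, for a suitable $n$, the set $S$ of torsion points of $X_n$ is finite. Let $\sigma$ be a Frobenius element at a place of good reduction, above a prime $p$. The argument runs as follows.

(i) A ramified torsion point differs from one of its conjugates by a point of order $p$. So if $p\mid n$, the points of $S$ are unramified.

(ii) On unramified torsion points $\sigma$ satisfies a monic equation, of degree $r$ say. It therefore acts on the vectors $(x,\sigma x,\dots,\sigma^{r-1}x)$ through an isogeny $\varphi$ of $A^r$.

(iii) If $n$ also kills $\ker\varphi$, then $\varphi$ is generically injective on the Zariski closure of the vectors with $x\in S$. It is then invertible on the group of periods of this closure. Its characteristic polynomial $G$ on that group has $G(0)=\pm1$, and $G(\sigma)S$ is finite.

(iv) Modulo $p$, the operator $G(\sigma)$ becomes an endomorphism with derivative $\pm1$, hence with finite kernel. So $S$ is finite.

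This yields both forms of the conjecture stated in [PZ], whose numbering we keep. Subvarieties are closed and may be reducible.

**Theorem 1.1.** *Let $X$ be a subvariety of an abelian variety $A$, with $A$ and $X$ defined over a number field. If no translate of a positive-dimensional abelian subvariety lies in $X$, then $X\cap A_{\rm tors}$ is finite.*

**Theorem 1.1\*.** *For any subvariety $X$ of an abelian variety $A$, with $A$ and $X$ defined over a number field, each irreducible component of the Zariski closure of $X\cap A_{\rm tors}$ is a torsion coset.*

Steps (i) and (ii) are not new. The use of an equation for $\sigma$ is due to Hrushovski. The isogeny $\varphi$ and the invariant Zariski closure come from [PR], where it is also observed that the cycle-class argument only requires that no eigenvalue be an algebraic unit. Working at a single prime, by means of Lemmas 3.1 and 3.2 below, is Roessler's idea. What we add is the argument (iii)–(iv), which replaces the geometric core of those papers, and a proof of Boxall's lemma that needs no induction or binomial congruences.

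Besides basic algebraic geometry and valuation theory, covering spaces and the maximum principle, we use only the following textbook facts on abelian varieties (see [Mi], [Mu]):

- Over $\mathbb C$ they are complex tori, and a quotient by a closed subgroup is again an abelian variety.
- Over a number field they have good reduction at almost all places.
- Over any field the endomorphism ring is a finitely generated $\mathbb Z$-module [Mu, §19, Thm. 3].

The statement on periods is proved in §2, and the theorems are deduced in §3.

## §2. Periods of a subvariety invariant under an isogeny

In this section $B=\mathbb C^m/\Lambda$ is a complex abelian variety. We use the same letter for an endomorphism of $B$ and for its linear lift to $\mathbb C^m$, which maps $\Lambda$ into itself.

**Definition 2.1.** The *period* of a loop $\gamma:[0,1]\to B$ is the vector $\tilde\gamma(1)-\tilde\gamma(0)\in\Lambda$, where $\tilde\gamma$ is any lift of $\gamma$ to $\mathbb C^m$.

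**Theorem 2.1.** *Let $\varphi:B\to B$ be an isogeny and $Y\subset B$ a subvariety with $\varphi(Y)=Y$. Suppose that $\varphi$ is injective on a dense Zariski open subset of $Y$. Then there is a polynomial $G\in\mathbb Z[T]$ with $G(0)=\pm1$ such that the set $G(\varphi)(Y)$ is finite.*

*Proof.* Each irreducible component of $Y$ is the image of a component, so $\varphi$ permutes the components. On each of them it is finite and generically injective, hence birational onto its image. Let $\nu:\tilde Y\to Y$ be the normalization, that is, the disjoint union of the normalizations of the components. Then $\varphi\circ\nu$ is also finite and birational with normal source. By uniqueness of the normalization, there is an *automorphism* $\psi$ of $\tilde Y$ with

$$\varphi\circ\nu=\nu\circ\psi. \tag{2.1}$$

Let $\Gamma\subset\Lambda$ be the group generated by the periods of the loops $\nu\circ\gamma$, where $\gamma$ runs over all loops in $\tilde Y$. Since $\psi$ permutes the loops in $\tilde Y$, equation (2.1) gives $\varphi(\Gamma)=\Gamma$. Let $G$ be the characteristic polynomial of $\varphi$ on the free abelian group $\Gamma$, with $G=1$ if $\Gamma=0$. Then $G(0)=\pm1$, and $G(\varphi)\Gamma=0$ by Cayley–Hamilton.

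Thus $G(\varphi)\circ\nu:\tilde Y\to B$ sends every loop to a loop of period $0$, and so it lifts to a holomorphic map $\tilde Y\to\mathbb C^m$. As $\tilde Y$ is compact, the maximum principle shows that the lift is constant on each of the finitely many connected components of $\tilde Y$. ∎

## §3. Manin–Mumford

Let $A$ and $X$ be defined over a number field $K\subset\overline K\subset\mathbb C$. Fix a valuation $v$ of $\overline K$, above a prime $p$, at which $A$ has good reduction. Enlarge $K$ so that

$$A[p^2]\subset A(K).$$

Let $\mathbb F_q$ be the residue field of $K$, let $A_0$ over $\mathbb F_q$ be the reduction of $A$, and let $\pi$ be the $q$-th power Frobenius endomorphism of $A_0$.

Let $I\subset{\rm Gal}(\overline K/K)$ be the inertia group of $v$ and $L$ its fixed field. The valuation $v$ is discrete on $L$. Choose an element $\sigma$ of the decomposition group inducing the $q$-th power map on $\overline{\mathbb F}_q$; it preserves $L$. The reduction homomorphism $\rho:A(\overline K)\to A_0(\overline{\mathbb F}_q)$ satisfies

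$$\rho(\sigma x)=\pi\rho(x),\qquad \rho(\tau x)=\rho(x)\quad(\tau\in I). \tag{3.1}$$

We write $U$ for the torsion subgroup of $A(L)$, the group of *unramified* torsion points. The proof has three steps.

**Step 1.** *Torsion points and inertia.* The first lemma is classical, and we include its proof.

**Lemma 3.1.** *Every torsion point of $\ker\rho$ has $p$-power order, and the group $N:=U\cap\ker\rho$ is finite.*

*Proof.* Let $E$ be a finite extension of $L$, and $\mathfrak m$ the maximal ideal of its discrete valuation ring. For $j\ge1$, let $R_j$ be the group of points of $A(E)$ congruent to $0$ modulo $\mathfrak m^j$ on the smooth model of $A$. Then $R_1=A(E)\cap\ker\rho$ and $\bigcap_jR_j=0$. In local parameters $w$ at the origin, multiplication by $p$ has the form $w\mapsto pw+(\text{terms of degree}\ge2)$, with integral coefficients. Hence $pR_j\subset R_{j+1}$.

If $z\in R_1$ has finite order prime to $p$, then $z=p^kz\in R_{k+1}$ for arbitrarily large $k$, so $z=0$. Since $E$ is arbitrary, the first assertion follows.

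Now take $E=L$, and choose $j$ with $R_j\cap A[p]=0$. Then $R_j$ has no torsion, and $p^{j-1}N\subset R_j$. Hence $N\subset A[p^{j-1}]$. ∎

The second lemma is a form of Boxall's (see [B] and [Ro, Prop. 3]).

**Lemma 3.2.** *If $x$ is a torsion point not in $U$, then $\tau x-x$ has order exactly $p$ for some $\tau\in I$.*

*Proof.* Some $\tau\in I$ moves $x$. Replacing $\tau$ by a power, we may assume that the orbit of $x$ under $\tau$ has prime length $\ell$. The point $y=\tau x-x$ is nonzero, and it has $p$-power order by (3.1) and Lemma 3.1. Moreover

$$y+\tau y+\dots+\tau^{\ell-1}y=\tau^\ell x-x=0 .$$

If $py\ne0$, some multiple $z$ of $y$ has order exactly $p^2$. Then $z\in A(K)$, so the displayed relation gives $\ell z=0$. This is impossible, as $\ell$ is prime. ∎

**Step 2.** *Polynomials in the Frobenius element.* We need one polynomial in $\sigma$ that kills $U$, and a class of polynomials with finite kernel on $U$.

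**Lemma 3.3.** (a) *There is a polynomial $F=T^r+a_{r-1}T^{r-1}+\dots+a_0\in\mathbb Z[T]$, with $r\ge1$ and $a_0\neq0$, such that $F(\sigma)U=0$.*

(b) *If $G\in\mathbb Z[T]$ and $G(0)=\pm1$, then $G(\sigma):U\to U$ has finite kernel.*

*Proof.* (a) Since ${\rm End}(A_0)$ is a finitely generated $\mathbb Z$-module, $P(\pi)=0$ for some monic $P\in\mathbb Z[T]$. By (3.1) we have $P(\sigma)U\subset N$. As $N$ is finite, some power $\sigma^k$ with $k\geq1$ fixes it pointwise. So $(\sigma^k-1)P(\sigma)$ kills $U$. Since $\sigma$ is invertible, we may take for $F$ the polynomial $(T^k-1)P(T)$ with all factors $T$ removed.

(b) The differential of $\pi$ is zero, so the differential of $G(\pi)$ at the origin is $\pm1$. Hence $\ker G(\pi)$ is finite. By (3.1), $\rho$ maps the kernel of $G(\sigma)$ on $U$ into $\ker G(\pi)$, and it does so with finite fibres by Lemma 3.1. ∎

**Step 3.** *Finiteness on an open subset.* Fix $F$ as in Lemma 3.3(a), and recall the set $X_n$ from §1.

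**Proposition 3.1.** *For $n=p|a_0|$, the set $S$ of torsion points in $X_n$ is finite.*

*Proof.* The Galois group preserves $X$ and $A[n]\setminus\{0\}$, so $\sigma S=S$. By Lemma 3.2, a torsion point $x\in X$ outside $U$ has the form $x=\tau x+t$ with $t$ of order $p$, and so lies in $X+t$. Hence $S\subset U$.

Define a homomorphism $u:U\to A^r$ and an endomorphism $\varphi$ of $A^r$ by

$$u(x)=(x,\sigma x,\dots,\sigma^{r-1}x),\qquad
\varphi(x_0,\dots,x_{r-1})=\Big(x_1,\dots,x_{r-1},-\sum_{j=0}^{r-1}a_jx_j\Big).$$

The relation $F(\sigma)U=0$ says that

$$\varphi\circ u=u\circ\sigma. \tag{3.2}$$

The kernel of $\varphi$ consists of the points $(t,0,\dots,0)$ with $a_0t=0$, so $\varphi$ is an isogeny. Let $Y\subset X^r$ be the Zariski closure of $u(S)$. By (3.2), $\varphi$ maps $u(S)$ onto itself. Being continuous and closed, it maps $Y$ onto itself.

The points of $Y$ whose first coordinate lies in $X_n$ form an open subset of $Y$, which is dense because it contains $u(S)$. Suppose that two of these points have the same image under $\varphi$. They differ by $(t,0,\dots,0)$ with $t\in A[n]$, so $X_n$ meets $X+t$. By the definition of $X_n$, this forces $t=0$.

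Theorem 2.1 therefore applies. It gives $G\in\mathbb Z[T]$ with $G(0)=\pm1$ and $G(\varphi)(Y)$ finite. By (3.2), the first coordinate of $G(\varphi)u(x)$ is $G(\sigma)x$. Thus $G(\sigma)S$ is finite, and $S$ is finite by Lemma 3.3(b). ∎

*Proof of Theorems 1.1 and 1.1\*.* Let $Z$ be an irreducible component of the Zariski closure of $X\cap A_{\rm tors}$. Torsion points are dense in $Z$, and in particular $Z$ is defined over a number field. Let $H=\{a\in A: Z+a=Z\}$, and let $Z'$ be the image of $Z$ in the abelian variety $A'=A/H$. Both $A'$ and $Z'$ are defined over a number field. The variety $Z'$ is irreducible, its torsion points are dense in it, and $Z'+t\ne Z'$ for all nonzero $t\in A'$.

Consequently, for every $n$ the open subset $Z'_n$ is nonempty, and its torsion points are dense in $Z'$. By Proposition 3.1, applied to $Z'\subset A'$, there is an $n$ for which these points are finite in number. So $Z'$ is a point, and $Z=z+H$ for any torsion point $z\in Z$. Since $Z$ is irreducible, $H$ is an abelian subvariety. This proves Theorem 1.1\*.

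Under the hypothesis of Theorem 1.1, each of the finitely many components $Z$ must be a point, so that theorem follows too. ∎

**Final remarks.**

1. The same proof applies when $A$ and $X$ are defined over $\mathbb C$. The only property of $K$ that we used is that it has a discrete valuation, with finite residue field, at which $A$ has good reduction. Take $K$ finitely generated over $\mathbb Q$, and extend $A$ to an abelian scheme over a finitely generated subring $R\subset K$. By Cassels' theorem [C], for any finite set of nonzero elements of $K$ there are a prime $p$ and an embedding $K\to\mathbb Q_p$ sending them to units. Applied to generators of $R$, this maps $R$ into $\mathbb Z_p$ and gives the required valuation.

2. The polynomial $G$ depends on the periods of the auxiliary variety $Y$, and we have not tried to bound the number of torsion cosets in this way. Explicit bounds derived from an equation for $\sigma$ can be found in [Hr].
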